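\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Breather revivals in a stochastic sine-Gordon equation: a sharp threshold for noise-enhanced stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time fate of a sine-Gordon breather is studied in a system of length $l$, with weak damping $\alpha$ and a spatially uniform white-noise force of intensity $\Gamma$. Simulations have indicated that such a force can lengthen the life of the breather by a finite amount. Here it is proved that, once revivals are counted, the gain becomes infinite at the asymptotically sharp threshold $\Gamma_c=8\pi^2\alpha/[l^2\ln(1/\alpha)]$. Below $\Gamma_c$ the field almost surely flattens at an exponential rate. Between $\Gamma_c$ and $4\Gamma_c$ it almost surely returns close to the exact breather infinitely often, so that the total residence time of the excitation is infinite. Exponential flattening remains impossible up to $\Gamma=\alpha^{1/2}$, and very strong noise restores it. The results concern the full field equation, with no collective-coordinate approximation.
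\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec1}

A localized oscillation in a lossy medium lasts only if energy is supplied to it. The breather of the sine-Gordon (SG) equation is a standard example. Unlike the kink, it has no topological protection, and a damping $\alpha$ removes it in a time of order $1/\alpha$~\cite{MS}. This is one of the obstacles to its detection in long Josephson junctions~\cite{Gul}. A periodic force of suitable frequency can make up for the losses~\cite{LS}.

De Santis \textit{et al.}~\cite{DS} found numerically that a spatially uniform white noise can help as well. They computed a first-passage time of the field at the breather's center, in runs of length $5/\alpha$, and saw that its mean has a maximum at a nonzero noise intensity. This is an instance of noise-enhanced stability~\cite{MSp}. Later numerical studies obtained long-lived breathers by combining noise with an ac drive~\cite{DS2,DS3}. For noise alone, there appears to be no proof of the effect, no formula for the intensity at which it sets in, and no result on whether the decay is only postponed.

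These three points are addressed here, with the total residence time of the excitation as the measure of its stability. For weak damping, this time has a finite mean below an explicit intensity $\Gamma_c$, is almost surely infinite in a window starting at $\Gamma_c$, and has a finite mean again for strong noise. In the window, the whole breather profile comes back infinitely often. This does not follow merely from noise exploring phase space, because a uniform force cannot create spatial structure in a flat field.

Several known ideas enter the proof. The mechanism is the modulational instability of uniform pendulum oscillations~\cite{EFM}. Transverse Lyapunov exponents have been used to locate noise-induced transitions in finite-dimensional systems~\cite{CH,BN,BBP}. General persistence criteria~\cite{Ben}, recently extended to infinite dimensions~\cite{FS}, require repulsion on average for every invariant measure of the linearized problem. That condition fails here, since all but finitely many Fourier modes contract. To show that the solution does not decay along those modes, the adjoint method of Malliavin calculus~\cite{MP,HM} is adapted to a single scalar noise, using the fact that the breather has one hump. The return to the breather relies on the periodicity of the free wave flow, as in Ref.~\cite{BMS}, and on the saturation method~\cite{AS} in the form based on conjugated kicks~\cite{DN,Poz}.

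Section~\ref{sec2} introduces the model and some elementary estimates. Section~\ref{sec3} states the main theorem and proves it in four stages: the linear problem (Sec.~\ref{sec3a}), nonlinear decay (Sec.~\ref{sec3b}), survival of the spatial structure (Sec.~\ref{sec3c}), and revivals of the breather (Sec.~\ref{sec3d}). Section~\ref{sec4} discusses the scope of the result.

\section{The model}
\label{sec2}

On $-l/2\le x\le l/2$, the field obeys
\begin{equation}
\label{eq:sg}
\varphi_{xx}-\varphi_{tt}-\alpha\varphi_t=\sin\varphi-\sqrt{2\Gamma}\,\dot W(t),
\qquad \varphi_x(\pm l/2,t)=0,
\end{equation}
where $W$ is a standard Brownian motion. This is the model of Ref.~\cite{DS} without its thermal background. Set $k=2\pi/l$, $k_n=nk$ and $T=\Gamma/\alpha$. Throughout, $l>2\pi$, $0<\alpha\le k$ and $\Gamma>0$. The unperturbed breather of frequency $0<\omega<1$ and phase $\vartheta$ is
\begin{equation}
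\label{eq:br}
\varphi^b(x,t)=4\arctan\left[\frac{\sqrt{1-\omega^2}}{\omega}\,
\frac{\sin(\omega t+\vartheta)}{\cosh(\sqrt{1-\omega^2}\,x)}\right].
\end{equation}

A state $(\varphi,\varphi_t)$ is called \emph{single-humped} if it is even, its $l$-periodic extension is of class $H^3\times H^2$, and $\varphi$ is strictly monotone on $[0,l/2]$ with $|\varphi(0)-\varphi(l/2)|<2\pi$. The initial state is always assumed single-humped.

The profile~\eqref{eq:br} misses the boundary condition by an exponentially small amount. To correct this, replace $x$ by a smooth, odd, strictly increasing function that equals $x$ except near $\pm l/2$ and has zero slope at $\pm l/2$. If $\sin\vartheta\ne0$, the state at $t=0$ is then single-humped, and it can be made arbitrarily close to the original one in $H^1\times L^2$. A uniformly random phase, as in Ref.~\cite{DS}, is therefore allowed.

The noise excites the uniform background as well as the breather. The localized part is thus measured by the contrast $A(t)=\max_x\varphi-\min_x\varphi$. If $A_b$ is the largest contrast of Eq.~\eqref{eq:br} over a period, the \emph{residence time} is
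\begin{equation}
\label{eq:res}
\tau_{\rm res}=\int_0^\infty \mathbf 1\{A(t)\ge A_b/2\}\,dt .
\end{equation}
It uses the half-amplitude level of Ref.~\cite{DS}, but it counts all later returns, as the decay time of Ref.~\cite{AM} does.

Let a bar denote the spatial mean, and put $\Pi f=f-\bar f$ and $\langle f,g\rangle=\overline{fg}$. With $q=\bar\varphi$, $p=\dot q$ and $v=\Pi\varphi$, Eq.~\eqref{eq:sg} becomes
\begin{gather}
dp=-\big[\alpha p+\overline{\sin(q+v)}\big]dt+\sqrt{2\Gamma}\,dW, \label{eq:mean}\\
v_{tt}+\alpha v_t-v_{xx}+\Pi\sin(q+v)=0. \label{eq:v}
\end{gather}
The solution remains even, so $v=\sum_{n\ge1}v_n\sqrt2\cos k_nx$. For $z=(v,w)$, with $w=v_t$, define
\[
|z|_m^2=\sum_{n\ge1}k_n^{2m-2}\,(k_n^2v_n^2+w_n^2),\qquad |z|=|z|_1 .
\]
Then $A\le C|z|$, and the set $z=0$ of flat states is invariant. Here and below, $c$ and $C$ are positive constants. In Sec.~\ref{sec3a} they are independent of $\alpha$, $\Gamma$ and $n$. Elsewhere they may depend on the parameters and on the initial state.

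Equation~\eqref{eq:v} determines $z$ from the path $q$. Let $\Phi(t,t_0)$ be the propagator of its linearization,
\begin{equation}
\label{eq:lin}
v_{tt}+\alpha v_t-v_{xx}+v\cos q(t)=0,
\end{equation}
and let $e^{t\mathcal A}$ be the free flow, obtained by dropping the last term. Both act on each Fourier mode separately. The free flow multiplies the norm of each mode by $e^{-\alpha t/2}$, up to a factor between two absolute constants. Duhamel's formula, applied successively for $m=1,2,3$, gives
\begin{equation}
\label{eq:apriori}
\sup_{t\ge0}|z(t)|_3\le R_0,
\end{equation}
with $R_0$ independent of the path $q$. For $\Delta=t-t_0\ge0$, Gronwall's inequality gives
\begin{equation}
\label{eq:gron}
\begin{gathered}
e^{-C\Delta}|z(t_0)|\le|z(t)|\le e^{C\Delta}|z(t_0)|,\\
|z(t)-\Phi(t,t_0)z(t_0)|\le Ce^{C\Delta}|z(t_0)|^2 .
\end{gathered}
\end{equation}
The first line also holds for solutions of Eq.~\eqref{eq:lin}. If $z$ and $\tilde z$ satisfy Eq.~\eqref{eq:apriori} and are driven by the same path on $[t_0,t]$, their difference $d$ obeys
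\begin{equation}
\label{eq:diff}
|d(t)-\Phi(t,t_0)d(t_0)|_{-2}\le
Ce^{C\Delta}\big(|z(t_0)|+|\tilde z(t_0)|\big)^{1/2}|d(t_0)|_{-2}.
\end{equation}
Indeed, the potential in the equation for $d$ differs from $\cos q$ by a function of $H^2$ norm at most $C(|z|_2+|\tilde z|_2)$. Multiplication by an $H^2$ function is bounded on $H^{-2}$, and $|z|_2^2\le R_0|z|$.

Besides the true law $\PP$, a reference law $\QQ$ is used. Under $\QQ$, the force $\overline{\sin(q+v)}$ in Eq.~\eqref{eq:mean} is replaced by $\sin q$, while Eq.~\eqref{eq:v} is kept. Then $X=(q \bmod 2\pi,\,p)$ is a Langevin pendulum. It has smooth transition densities and is mixing~\cite{MSt}, with invariant measure
\[
\mu\propto e^{-E/T}dq\,dp,\qquad E=p^2/2+1-\cos q .
\]
Girsanov's theorem has the following two consequences.
\begin{itemize}
\item[(G1)] The two forces differ by $O(|z|^2)$. Hence $\PP\ll\QQ$ on the event $\int_0^\infty|z|^4dt<\infty$. On a bounded time interval, the two laws of $q$ become uniformly close in total variation as $|z(0)|\to0$.
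\item[(G2)] For $h\in C_c^\infty(0,1)$, the shifted path $q+\nu h$ solves the pendulum equation with an extra drift $O(|\nu|)$. Its law is equivalent to $\QQ$, and both densities have second moment at most $e^{C_h\nu^2/\Gamma}$.
\end{itemize}

\section{Results and discussion}
\label{sec3}

The main result involves the intensity
\begin{equation}
\label{eq:gc}
\Gamma_c=\frac{2k^2\alpha}{\ln(1/\alpha)}=\frac{8\pi^2\alpha}{l^2\ln(1/\alpha)} .
\end{equation}

\begin{theorem}
\label{thm}
Fix $l>2\pi$, $0<\omega<1$, $0<\eta<1$ and $\varepsilon>0$. Fix also a target state $(\varphi^b,\varphi^b_t)|_{t=0}$, with any frequency and phase. There is $\alpha_0>0$ such that the following holds for $0<\alpha<\alpha_0$ and every single-humped initial state.
\begin{itemize}
\item[(a)] If $\Gamma\le(1-\eta)\Gamma_c$ or $\Gamma\ge\alpha^{-4}$, then almost surely $|z(t)|\to0$ exponentially fast, and $\E\,\tau_{\rm res}<\infty$.
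\item[(b)] If $(1+\eta)\Gamma_c\le\Gamma\le(4-\eta)\Gamma_c$, then almost surely there are arbitrarily late times at which $(\varphi,\varphi_t)$ is within $\varepsilon$ of the target in $H^1\times L^2$, up to a multiple of $2\pi$ in $\varphi$. Moreover, $\tau_{\rm res}=\infty$ almost surely.
\item[(c)] If $(1+\eta)\Gamma_c\le\Gamma\le\alpha^{1/2}$, there is $s>0$ such that $\int_0^\infty|z(t)|^s dt=\infty$ almost surely. In particular, exponential decay has probability zero.
\end{itemize}
\end{theorem}

Equation~\eqref{eq:gc} has a simple interpretation. The background is a pendulum at temperature $T$, and it amplifies the first Fourier mode when its energy rises above $2k^2$. The threshold is reached when the Boltzmann weight $e^{-2k^2/T}$ of this event equals $\alpha$. The value $4\Gamma_c$ comes from the same balance for the second mode.

\subsection{Prelude: linear dynamics on the noisy background}
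\label{sec3a}

Let $X$ be the stationary pendulum. For mode $n$ of Eq.~\eqref{eq:lin}, the function $y=e^{\alpha t/2}v_n$ satisfies
\begin{equation}
\label{eq:hill}
\ddot y+(\kappa^2+\cos q)\,y=0,\qquad \kappa^2=\kappa_n^2=k_n^2-\alpha^2/4 .
\end{equation}
The propagator $M$ of $Y=(y,\dot y)$ has determinant one. Let $\gamma_n=\lim t^{-1}\ln\|M(t,0)\|\ge0$ be its Lyapunov exponent~\cite{Arn}, and set
\[
\lambda_n=\gamma_n-\alpha/2,\qquad \Lambda=\sup_n\lambda_n .
\]
The form $I_0=\dot y^2+\kappa^2y^2$ satisfies $|\dot I_0|\le I_0/\kappa$ along every path. Hence $\lambda_n\to-\alpha/2$, and the norm of $\Phi$ on any set of modes grows at the supremum of their exponents.

The effect of a shift $q\to q+\nu h$, $h\in C_c^\infty(0,1)$, on the polar angle $\beta$ of $Y(1)$ will also be needed. For fixed $Y(0)$, differentiating the Wronskian $y\,\partial_\nu\dot y-\dot y\,\partial_\nu y$ in time gives
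\begin{equation}
\label{eq:angle}
\partial_\nu\beta=|Y(1)|^{-2}\int_0^1h\,\sin(q+\nu h)\,y^2\,dt .
\end{equation}

\begin{proposition}
\label{prop:lin}
For $\alpha$ small enough, depending only on $l$ and $\eta$:
\begin{itemize}
\item[(i)] if $j\in\{1,2\}$ and $\Gamma\le(j^2-\eta)\Gamma_c$, then $\lambda_n\le-\alpha/4$ for all $n\ge j$;
\item[(ii)] if $\Gamma\ge\alpha^{-4}$, then $\lambda_n\le-\alpha/4$ for all $n$;
\item[(iii)] if $(1+\eta)\Gamma_c\le\Gamma\le\alpha^{1/2}$, then $\lambda_1>0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of (i)]
Along the free pendulum, $\dot p=-\sin q$, one has $\frac{d}{dt}(p\dot y+y\sin q)=-\kappa^2py$. It follows that
\[
I=\dot y^2+\Big(\kappa^2+\cos q-\frac{p^2}{4}\Big)y^2-\frac{(p\dot y+y\sin q)^2}{4\kappa^2}
\]
is conserved there. As a quadratic form in $(\kappa y,\dot y)$, it has determinant
\[
(2\kappa^2-E)(2\kappa^2+2-E)/(4\kappa^4).
\]
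Choose $2k^2(j^2-\eta)<E_1<E_2<2k_j^2$. For $E\le E_2$, $n\ge j$ and small $\alpha$, the entries of this form are bounded, its determinant is bounded below, and its $\dot y^2$ coefficient is positive. Thus $cI_0\le I\le CI_0$.

Let $\chi(E)\in[0,1]$ be smooth, equal to $1$ for $E\le E_1$ and to $0$ for $E\ge E_2$. Put $\tilde I=\chi I+(1-\chi)I_0$. Where $E\le E_1$, only the part $-\alpha p\,\partial_p+\Gamma\partial_p^2$ of the generator acts on $\tilde I$. By It\^o's formula, the drift of $\ln\tilde I$ is everywhere at most $C(\alpha|p|+\Gamma+\mathbf 1\{E>E_1\})$. Its diffusion coefficient is bounded, so the ergodic theorem gives
\[
\gamma_n\le C\big(\alpha\sqrt T+\alpha T+T^{-1}e^{-E_1/T}\big).
\]
Since $T\ln(1/\alpha)\le2k^2(j^2-\eta)<E_1$, the right-hand side is $o(\alpha)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $P=\Gamma^{1/3}$, $g=p\sin q/(p^2+P^2)$ and $\tilde I=I_0+2gy\dot y$. As $|g|\le1/P$, the forms $\tilde I$ and $I_0$ are comparable. If $\mathcal L$ is the generator of the pendulum, the drift of $\tilde I$ is
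\[
2(\mathcal Lg-\cos q)\,y\dot y+2g\,[\dot y^2-(\kappa^2+\cos q)y^2].
\]
Direct differentiation gives $|\mathcal Lg-\cos q|\le C/P+CP^2/(p^2+P^2)$. The variable $p$ is Gaussian with variance $T$. Arguing as in (i),
\[
\gamma_n\le C\big(P^{-1}+PT^{-1/2}\big)
=C\big(\Gamma^{-1/3}+\alpha^{1/2}\Gamma^{-1/6}\big)\le C\alpha^{7/6}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
Choose $\delta>0$ with $2k^2+4\delta<2$, $\delta<k^2/32$ and $3\delta<2k^2\eta$. Set
\[
J=[2k^2+\delta,\,2k^2+4\delta],\quad J_0=[2k^2+2\delta,\,2k^2+3\delta],\quad
L=\lceil\alpha^{-1/16}\rceil .
\]
The annulus $\{E\in J\}$ is compact. Hence there are $c_0>0$ and finitely many nonzero functions $h\ge0$ in $C_c^\infty(0,1)$, each supported on an interval, with the following property. Every free orbit starting in the annulus has $|\sin q|\ge3c_0$ on the support of one of them. Call a time $iL$ \emph{marked} if $E(iL)\in J$ and, during $[iL,iL+1]$, $q$ stays within $c_0$ of the free orbit issued from $X(iL)$.

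\emph{Step 1: growth on quiet intervals.} On a free orbit with $E=2m^2<2$, Eq.~\eqref{eq:hill} with $\kappa=k$ is the Lam\'e equation
\[
\ddot y+[1+k^2-2m^2\operatorname{sn}^2(t,m)]\,y=0 .
\]
Its monodromy is hyperbolic for $1<1+k^2<1+m^2$~\cite{MW}, hence for all $E\in J$. The Floquet directions are continuous on the annulus. So there are a time $t_1$ and a continuous field of cones that the time-$t_1$ propagator maps strictly into itself, with expansion at least $4$. This persists, with expansion at least $2$, under uniformly small perturbations of the path and of $\kappa$.

Call $iL$ \emph{quiet} if $E(iL)\in J_0$ and $\sqrt{2\Gamma}\,|W(t)-W(iL)|\le\alpha^{1/8}$ for $iL\le t\le(i+1)L+1$. Since $\sqrt{\Gamma L}=o(\alpha^{1/8})$, this has probability at least $\mu(E\in J_0)/2$. After the noise increment is subtracted from $p$, the free pendulum equations hold on such an interval up to $O(\alpha^{1/8})$. The energy therefore changes by $O(\alpha^{1/16})$ and stays inside $J$. It follows that $iL$ and $(i+1)L$ are both marked, and that
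\begin{equation}
\label{eq:gain}
\ln\|M((i+1)L,\,iL+1)\|\ge cL .
\end{equation}

\emph{Step 2: successive gains do not cancel.} Fix $Y(0)\neq0$ and a horizon $NL$. For $i<N$, let $t_i'$ be the first marked time after $iL$, or $NL$ if this is earlier. The matrix $B_i=M(t_i',iL+1)$ depends only on the path after $iL+1$, and $\|B_i\|\ge1$. If $\beta_i$ is the angle between $Y(iL+1)$ and a most expanded direction of $B_i$, then
\begin{equation}
\label{eq:cut}
|Y(t_i')|\ge c\,\|B_i\|\,|\cos\beta_i|\,|Y(iL)| .
\end{equation}
Let $F_i=-\ln|\cos\beta_i|$ if $iL$ is marked, and $F_i=0$ otherwise.

Condition on the past up to $iL$, with $E(iL)\in J$. Shift the path by $\nu h(\cdot-iL)$, where $h$ corresponds to $X(iL)$ and $|\nu|\le\sqrt\Gamma$. This changes neither $B_i$ nor $Y(iL)$. If $iL$ is marked for one such $\nu$, then $|\sin(q+\nu h)|\ge c_0$ on the support of the shift for all of them. Equation~\eqref{eq:angle} then gives $c\le|\partial_\nu\beta_i|\le C$. Hence, for every path, the average of $F_i^2$ over $|\nu|\le\sqrt\Gamma$ is at most $C\ln^2(1/\Gamma)$. By (G2) and the Cauchy--Schwarz inequality,
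\[
\E F_i\le C\mu(E\in J)\ln(1/\Gamma)\le C\mu(E\in J)\ln(1/\alpha).
\]

\emph{Step 3: summation.} Multiply Eq.~\eqref{eq:cut} over the marked times, take the expected logarithm, and divide by $NL$. By ergodicity, the stretch before the first marked time contributes $o(1)$ as $N\to\infty$. With Eq.~\eqref{eq:gain},
\[
\gamma_1\ge c\,\mu(E\in J_0)-C\mu(E\in J)\,L^{-1}\ln(1/\alpha).
\]
The second term is negligible, because $\mu(E\in J)/\mu(E\in J_0)\le Ce^{2\delta/T}\le C\alpha^{-1/32}$. Thus
\[
\gamma_1\ge c\,e^{-(2k^2+3\delta)/T}/(1+\sqrt T).
\]
For $T\le1$ this is at least $c\alpha^{(1+3\delta/(2k^2))/(1+\eta)}$, where the exponent is below one. For $1\le T\le\alpha^{-1/2}$ it is at least $c\alpha^{1/4}$. In both cases $\gamma_1>\alpha/2$ for small $\alpha$.
\end{proof}

\subsection{Decay of the excitation for a negative exponent}
\label{sec3b}

In this subsection and the next one, $\alpha\le k$ and $\Gamma$ are fixed and need not be small. Two tools are prepared first.

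Split the modes into a finite, possibly empty, set $U$ and its complement $S$, so that $z=z^U+z^S$. Put $\Lambda_S=\sup_{n\in S}\lambda_n$. If $U\neq\emptyset$, assume that $\Lambda_U=\min_{n\in U}\lambda_n>\max(0,\Lambda_S)$. For a process starting with $|p|\le1$ and a unit vector $u$ in the modes of $U$, define
\[
\sigma=\inf\{t\ge t_*:|p(t)|\le1\},\qquad a=\|\Phi(\sigma,0)|_S\|,\qquad b=|\Phi(\sigma,0)u| .
\]

\begin{lemma}
\label{lem:block}
Under both $\PP$ and $\QQ$, $\sigma-t_*$ has an exponential moment, bounded uniformly in $t_*$ and in the starting state. There are $t_*,b_*\ge1$ and $\delta_0,s_0>0$ such that, for $0<s\le s_0$,
\begin{gather*}
\E\ln\min(b,b_*)\ge\tfrac12\quad\text{and}\quad\E(a/b)^s\le1\qquad\text{if }U\ne\emptyset,\\
\E a^s\le1-s/2\qquad\text{if }\Lambda_S<0 .
\end{gather*}
These bounds hold for all $u$ and all starting states with $|p|\le1$ under $\QQ$, and also under $\PP$ if $|z(0)|\le\delta_0$.
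\end{lemma}

\begin{proof}
The force in Eq.~\eqref{eq:mean} is bounded by one. The first claim follows by comparing $p$ with Ornstein--Uhlenbeck processes with constant forces $\pm1$.

Work first under $\QQ$, from a fixed starting point. The law of the path after time $1$ is absolutely continuous with respect to the stationary law. Let $n\in U$. By Oseledets' theorem~\cite{Arn}, every vector of mode $n$ at time $1$ grows at rate $\lambda_n$, except for those on one line, which is determined by the path after time $1$.

A fixed nonzero initial vector hits this line with probability zero. To see this, take a nonzero $h\ge0$ whose support is a rational subinterval of $(0,1)$. By Eq.~\eqref{eq:angle}, for each path there are only countably many $\nu$ such that $\sin(q+\nu h)$ has no zero on that interval and the line is hit. By Fubini's theorem and (G2), this event is null also for $\nu=0$. Countably many such $h$ cover almost all paths. Consequently,
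\begin{equation}
\label{eq:as}
\liminf_{t\to\infty}t^{-1}\ln|\Phi(t,0)u|\ge\Lambda_U\quad\text{almost surely, for all }X(0),u .
\end{equation}

Uniformity follows by the argument of Ref.~\cite{FK}. The quantity $\ln|\Phi(t,0)u|$ is the time integral of a bounded continuous function $g$ of the Feller process $(X,\Phi u/|\Phi u|)$. Suppose that $t^{-1}\E\ln|\Phi(t,0)u|\le\Lambda_U-c$ along a sequence of times $t\to\infty$ and starting points with $|p|\le1$. The time-averaged laws are tight. Any limit is an invariant measure for which $g$ has mean at most $\Lambda_U-c$, contradicting Eq.~\eqref{eq:as}.

Next, $t^{-1}\ln\|\Phi(t,0)|_S\|\to\Lambda_S$ in mean, uniformly for $|p(0)|\le1$. Indeed, this quantity is bounded, it converges for the stationary process, and the laws of $X(1)$ are uniformly absolutely continuous with respect to $\mu$.

Replacing $t_*$ by $\sigma$ changes the logarithms by at most $C(\sigma-t_*)$. So for large $t_*$ one has $\E\ln b\ge2$, $\E\ln(a/b)\le-2$ and $\E\ln a\le-2$, in the respective cases. Since $|\ln a|,|\ln b|\le C\sigma$, (G1) gives the same bounds under $\PP$, with $1$ in place of $2$, if $\delta_0$ is small. The lemma follows by taking $b_*$ large and using $e^x\le1+x+x^2e^{|x|}$.
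\end{proof}

Restarting the definition of $\sigma$ produces times $\sigma_0<\sigma_1<\dots$, at all of which $|p|\le1$. Write $z_j=z(\sigma_j)$ and $\Delta_j=\sigma_{j+1}-\sigma_j$, and let $\E_j$ be the expectation given the past at $\sigma_j$. From now on $s\le1/2$ is small enough for Lemma~\ref{lem:block} to apply and for the finitely many factors $e^{Cs\Delta_j}$ below to have bounded conditional means. By Eq.~\eqref{eq:gron} and the conditional Borel--Cantelli lemma, almost surely
\begin{equation}
\label{eq:sumint}
\sum_j|z_j|^s<\infty\iff\int_0^\infty|z|^sdt<\infty .
\end{equation}

The second tool concerns the controlled equation
\begin{equation}
\label{eq:ctrl}
v_{tt}+\alpha v_t-v_{xx}+\Pi\Imag\big(\zeta(t)e^{iv}\big)=0,
\end{equation}
where the \emph{control} $\zeta$ is piecewise constant and complex, with $|\zeta|\le1$.

\begin{lemma}
\label{lem:supp}
Given a control on $[0,t_1]$, a point $X_1$ and $\varepsilon>0$, there is $c>0$ with the following property. From every state with $|p|\le1$ and $|z|_3\le R_0$,
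\[
\PP\big(|z(t_1)-z_\zeta(t_1)|<\varepsilon,\ |X(t_1)-X_1|<\varepsilon\big)\ge c,
\]
where $z_\zeta$ solves Eq.~\eqref{eq:ctrl} with the same initial $z$.
\end{lemma}

\begin{proof}
Each point of the unit disc is the midpoint of two points of the unit circle. Switching rapidly between them and smoothing gives a path $q_*$ from $X(0)$ to $X_1$ for which $\sup_t|\int_0^t(e^{iq_*}-\zeta)dt'|$ is as small as desired. Its $C^2$ norm can be bounded uniformly in $X(0)$. As the force is bounded, Girsanov's theorem shows that $q$ stays $C^1$-close to $q_*$ with probability bounded below.

The map $t'\mapsto e^{(t-t')\mathcal A}(0,\Pi e^{iv_\zeta(t')})$ is Lipschitz for $|\cdot|$, because $e^{iv_\zeta}$ is bounded in $H^1$ and its time derivative is bounded in $L^2$. Integration by parts in Duhamel's formula and Gronwall's inequality then give $|z-z_\zeta|\le C\sup_t|\int_0^t(e^{iq}-\zeta)dt'|$.
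\end{proof}

Call a set \emph{recurrent} if, almost surely, the solution visits it at arbitrarily late times. By L\'evy's zero-one law, a set that is reached with conditional probability at least $c>0$ after each visit to a recurrent set is recurrent too. The set $\{|p|\le1\}$ is recurrent. Lemma~\ref{lem:supp} with $\zeta=0$ shows that so is
\[
D_\delta=\{|p|\le1,\ |z|\le\delta\},\qquad\text{for every }\delta>0 .
\]

\begin{proposition}
\label{prop:decay}
If $\Lambda<0$, then almost surely $|z(t)|\to0$ exponentially fast, and $\E\,\tau_{\rm res}<\infty$.
\end{proposition}

\begin{proof}
Take $U=\emptyset$. If $|z_j|\le\delta$ and $\delta$ is small, Lemma~\ref{lem:block} and Eq.~\eqref{eq:gron} give
\[
\E_j|z_{j+1}|^s\le(1-s/2+C\delta^s)|z_j|^s\le(1-s/4)|z_j|^s .
\]
Start from $D_{\delta'}$, with $\delta'=2^{-1/s}\delta$, and let $N$ be the first $j$ with $|z_j|>\delta$. The sequence $(1-s/4)^{-j}|z_j|^s$, stopped at $N$, is a supermartingale. Therefore $\PP(N<\infty)\le1/2$, and $\int_{\sigma_0}^{\sigma_N}|z|^sdt$ has bounded mean. On $\{N=\infty\}$, $|z_j|$ decays geometrically. Since $\sigma_j=O(j)$ and $\Delta_j=O(\ln j)$ almost surely, $|z(t)|$ then decays exponentially.

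Now make repeated attempts. Each consists of waiting until $|p|\le1$, trying to reach $D_{\delta'}$ in the fixed time given by Lemma~\ref{lem:supp}, and, if this works, running until $\sigma_N$. Each attempt ends with $N=\infty$ with probability at least $c/2$, and it contributes a bounded mean to $\int|z|^sdt$. Hence decay is almost sure and $\E\int_0^\infty|z|^sdt<\infty$. Since $A\le C|z|$, the mean of $\tau_{\rm res}$ is finite.
\end{proof}

\subsection{Survival of the excitation for a positive exponent}
\label{sec3c}

When $\Lambda>0$, the solution could still decay along the contracting modes. The next lemma, which uses the shape of the initial state, is the key to excluding this.

\begin{lemma}
\label{lem:dense}
Let $Z_h(t)$ be the derivative of $z(t)$ under the shift $q\to q+\nu h$, at $\nu=0$. For $\QQ$-almost every path and every $t\ge1$, the vectors $Z_h(t)$ with $h\in C_c^\infty(0,1)$ are dense for the norm $|\cdot|_{-2}$.
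\end{lemma}

\begin{proof}
Almost surely, $p$ is not of class $C^1$ on any interval. For such a path and complex functions $f_0,f_1,f_2\in C^2[0,1]$,
\begin{equation}
\label{eq:rough}
f_0+f_1\cos q+f_2\sin q\equiv0\quad\Longrightarrow\quad f_1\equiv f_2\equiv0 .
\end{equation}
Indeed, one differentiation shows that $pg$ is $C^1$, where $g=f_2\cos q-f_1\sin q$ is itself $C^1$. Hence $g\equiv0$. The same argument applied to this new identity gives $f_1\cos q+f_2\sin q\equiv0$, and Eq.~\eqref{eq:rough} follows.

One has $Z_h=(\xi,\xi_t)$, where $\xi$ has zero initial data and
\[
\xi_{tt}+\alpha\xi_t-\xi_{xx}+\Pi(\xi\cos\varphi)=-h\,\Pi\cos\varphi .
\]
The homogeneous flow of this equation is invertible, so it suffices to treat $t=1$. Every continuous linear functional for $|\cdot|_{-2}$ is the value at $t=1$ of
\[
\langle\xi_t,\psi\rangle-\langle\xi,\psi_t-\alpha\psi\rangle,
\]
for some even, zero-mean solution $(\psi,\psi_t)\in C([0,1];H^3\times H^2)$ of
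\[
\psi_{tt}-\alpha\psi_t-\psi_{xx}+\Pi(\psi\cos\varphi)=0 .
\]
Its value on $Z_h(1)$ is $-\int_0^1h\langle\cos\varphi,\psi\rangle dt$. Suppose this vanishes for all $h$, so that $\langle\cos\varphi,\psi\rangle\equiv0$. It must be shown that $\psi=0$.

Put $m_n=\langle e^{inv},\psi\rangle$, which is $C^2$ in time. Then $m_0=0$ and $\operatorname{Re}(e^{iq}m_1)=0$, so $m_1=0$ by Eq.~\eqref{eq:rough}. Assume that $m_{n-1}=m_n=0$ for some $n\ge1$. Differentiate $m_n$ twice, use the equations for $v$ and $\psi$, and integrate by parts in $x$. The constants subtracted by $\Pi$ drop out, since $m_n=\langle\cos\varphi,\psi\rangle=0$. The result is
\begin{align*}
0=\ddot m_n&=f_0-\big\langle e^{inv}(in\sin\varphi+\cos\varphi),\psi\big\rangle\\
&=f_0-\tfrac{n+1}{2}\,e^{iq}m_{n+1}+\tfrac{n-1}{2}\,e^{-iq}m_{n-1},
\end{align*}
where
\[
f_0=\big\langle e^{inv},\ n^2(v_x^2-v_t^2)\psi+2in(v_t\psi_t-v_x\psi_x)+\alpha(\psi_t-inv_t\psi)\big\rangle .
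\]
By the two equations and the continuity of $p$, all first derivatives of $v$ and $\psi$ belong to $C^1([0,1];H^1)\cap C^2([0,1];L^2)$. Thus $f_0\in C^2$, and Eq.~\eqref{eq:rough} gives $m_{n+1}=0$. By induction and conjugation, $m_n\equiv0$ for all $n\in\mathbb Z$.

At $t=0$, the function $e^{iv}$ is injective on $[0,l/2]$. By the Stone--Weierstrass theorem, its integer powers span a dense subspace of $C[0,l/2]$. Hence $\psi(\cdot,0)=0$. Then $0=\dot m_n(0)=\langle e^{inv},\psi_t\rangle|_{t=0}$ gives $\psi_t(\cdot,0)=0$, and so $\psi\equiv0$.
\end{proof}

\begin{proposition}
\label{prop:surv}
If $\Lambda>0$, then $\int_0^\infty|z|^{s}dt=\infty$ almost surely, for all small $s>0$.
\end{proposition}

\begin{proof}
Take $U=\{n:\lambda_n=\Lambda\}$ and $\sigma_0=\inf\{t\ge1:|p|\le1\}$. Put $\Sigma_j=\sum_{i\ge j}|z_i|^{s/2}$. By Eqs.~\eqref{eq:apriori} and~\eqref{eq:sumint} and by (G1), it is enough to prove that $\QQ(\Sigma_0<\infty)=0$ for one small $s$. All probabilities below refer to $\QQ$.

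A shift $q\to q+\nu h$, $h\in C_c^\infty(0,1)$, changes neither the times $\sigma_i$ nor the propagators $\Phi_i=\Phi(\sigma_{i+1},\sigma_i)$. Mark the shifted solution with a tilde, and set
\[
d_i=\tilde z_i-z_i,\qquad r_i=|d_i^S|_{-2}/|d_i^U|_{-2},\qquad
\epsilon_i=(|z_i|+|\tilde z_i|)^{1/2},
\]
with $r_i=\infty$ if $d_i^U=0$.

\emph{Step 1: two solutions separated along $U$ are unlikely both to decay.} Since $\Phi$ acts mode by mode, Lemma~\ref{lem:block} also holds in the norm $|\cdot|_{-2}$. Let $a_i$ and $b_i$ be its two quantities for $\Phi_i$, with $u$ the direction of $d_i^U$. If $r_i\le1$, Eq.~\eqref{eq:diff} gives
\[
|d_{i+1}-\Phi_id_i|_{-2}\le e_i\,b_i\,|d_i^U|_{-2},\qquad e_i=C\epsilon_ie^{C\Delta_i}.
\]
Treating $e_i\le1/2$ and $e_i>1/2$ separately, one finds
\[
\min(r_{i+1},2)\le(a_i/b_i)\,r_i+4e_i(1+a_i/b_i).
\]
Therefore
\begin{equation}
\label{eq:ratio}
\E_i\min(r_{i+1},2)^s\le r_i^s+C\epsilon_i^s\qquad\text{if }r_i\le1 .
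\end{equation}

Let $0<\varrho<1$ and $\Omega_j=\{\Sigma_j<\varrho^s,\ \tilde\Sigma_j<\varrho^s\}$. On $\Omega_j$ one has $\sum_{i\ge j}\epsilon_i^s<2\varrho^s$, and hence $\sum e_i^s<\infty$ almost surely. If in addition $r_i\le1$ for all $i\ge j$, then eventually
\[
\ln|d_{i+1}^U|_{-2}\ge\ln|d_i^U|_{-2}+\ln b_i-2e_i .
\]
Since $\E_i\ln b_i\ge1/2$, the martingale law of large numbers would make $d_i$ unbounded, contradicting Eq.~\eqref{eq:apriori}. So, almost surely on $\Omega_j$, some $r_i$ with $i\ge j$ exceeds one.

Sum Eq.~\eqref{eq:ratio} up to the first $i$ at which $r_i>1$ or $\epsilon_j^s+\dots+\epsilon_i^s\ge2\varrho^s$. This gives
\begin{equation}
\label{eq:half}
\E_j\mathbf 1_{\Omega_j}\le(1+2C)\varrho^s\le\tfrac12\qquad\text{on }\{r_j<\varrho\},
\end{equation}
once $\varrho$ is fixed small enough, independently of $j$, $h$ and $\nu$.

\emph{Step 2: decay with positive probability would produce such pairs.} Suppose that $\QQ(\Sigma_0<\infty)>0$. On this event $\Sigma_j$ decreases to zero. By L\'evy's zero-one law, there are an index $j$ and an event $B$ of positive probability, determined by the past at $\sigma_j$, on which $\E_j\mathbf 1\{\Sigma_j<\varrho^s\}\ge3/4$.

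Apply Lemma~\ref{lem:dense} with a countable, uniformly dense family of functions $h$. After shrinking $B$, a single $h$ satisfies $|Z_h^S(\sigma_j)|_{-2}<\varrho|Z_h^U(\sigma_j)|_{-2}$ on $B$. Then $\QQ(B\cap\{r_j\ge\varrho\})\to0$ as $\nu\to0$, and Eq.~\eqref{eq:half} yields
\[
\limsup_{\nu\to0}\QQ(B\cap\Omega_j)\le\tfrac12\QQ(B).
\]
On the other hand, $F(q+\nu h)\to F(q)$ in $L^1(\QQ)$ for every bounded measurable $F$. This is clear for continuous $F$, and it extends to all $F$ by (G2) and approximation in $L^2(\QQ)$. With $F=\mathbf 1\{\Sigma_j<\varrho^s\}$, it gives $\lim_{\nu\to0}\QQ(B\cap\Omega_j)\ge\frac34\QQ(B)$, a contradiction.
\end{proof}

If no mode is neutral, the solution keeps leaving the flat states along the unstable modes.

\begin{proposition}
\label{prop:esc}
Let $\Lambda>0$ and $\lambda_n\neq0$ for all $n$, and take $U=\{n:\lambda_n>0\}$. For every $0<\varrho\le1$ there is $\delta>0$ such that the set
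\[
G=\{|p|\le1,\ |z^U|\ge\delta/2,\ |z^S|\le\varrho\delta/2,\ |z|_3\le R_0\}
\]
is recurrent.
\end{proposition}

\begin{proof}
Here $\Lambda_S<0$. Take $s$ so small that Proposition~\ref{prop:surv} and Eq.~\eqref{eq:sumint} apply with exponent $2s$. For $|z_j|\le\delta\le\delta_0$, Lemma~\ref{lem:block}, Jensen's inequality and Eq.~\eqref{eq:gron} give
\begin{align*}
\E_j|z_{j+1}^S|^s&\le(1-s/2)|z_j^S|^s+C|z_j|^{2s},\\
\E_j\min(|z_{j+1}^U|,b_*\delta)^{2s}&\ge(1+s)|z_j^U|^{2s}-C|z_j|^{4s}.
\end{align*}
With $K=(C+2)/s$, define the nonnegative function
\[
V(z)=|z^S|^s+K\big[(b_*\delta)^{2s}-\min(|z^U|,b_*\delta)^{2s}\big].
\]
If $KC\delta^{2s}\le1$ and $(C+2)\delta^s\le s/2$, then
\[
\E_jV(z_{j+1})\le V(z_j)-|z_j|^{2s}\qquad\text{whenever }|z_j|\le\delta .
\]

Start at a visit to the recurrent set $D_{\delta^2}$, where $V\le C'\delta^{2s}$ with $C'$ independent of $\delta$. Let $N$ be the first $j$ with $|z_j|>\delta$. On $\{N=\infty\}$ one has $\sum|z_j|^{2s}<\infty$ almost surely. By Proposition~\ref{prop:surv} and Eq.~\eqref{eq:sumint}, $N$ is thus almost surely finite. Optional stopping bounds the conditional probability of $|z_N^S|>\varrho\delta/2$ by $C'\delta^{2s}/(\varrho\delta/2)^s$, which is below $1/2$ for small $\delta$. In the remaining cases the state at $\sigma_N$ lies in $G$. Hence $G$ is recurrent.
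\end{proof}

\subsection{Revivals of the breather}
\label{sec3d}

It remains to show that a uniform force can turn a small ripple into a full breather. Write $z\leadsto z'$ if Eq.~\eqref{eq:ctrl} with $\alpha=0$ can be steered from $z$ to points arbitrarily close to $z'$ in the norm $|\cdot|$. By continuous dependence on the data, this relation is transitive.

\begin{lemma}
\label{lem:ctrl}
If $z$ and $z'$ are single-humped, then $z\leadsto z'$.
\end{lemma}

\begin{proof}
For $\alpha=0$ the free flow has period $l$, so it can also be run backward. Call a real trigonometric polynomial $f$ \emph{available} if $(v,w)\leadsto(v,w+t\,\Pi f(v))$ for all $(v,w)$ and all $t\in\mathbb R$. The available functions form a vector space that contains the constants.

Apply a constant control $\zeta$ for a time $\tau$, and then the free flow for a time $l-\tau$. By the Lipschitz property noted in the proof of Lemma~\ref{lem:supp}, the result is
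\[
z-\tau\big(0,\Pi\Imag(\zeta e^{iv})\big)+O(\tau^2),
\]
uniformly on bounded sets. Repeating this $\lfloor t/\tau\rfloor$ times and letting $\tau\to0$ shows that $\sin$ and $\cos$ are available.

Suppose that all trigonometric polynomials of degree at most $n$ are available, and let $g$ be one of them. Add $\tau^{-1/2}\Pi g(v)$ to $w$, and run the free flow for the time $\pm\tau$. Since $\Pi g(v)\in H^1$, the new state $(v_\tau,w_\tau)$ satisfies $v_\tau\to v$ in $H^1$ and, in $L^2$,
\[
v_\tau=v\pm\tau^{1/2}\Pi g(v)+o(\tau^{1/2}),\qquad
w_\tau=w+\tau^{-1/2}\Pi g(v)+o(1).
\]
Now subtract $\tau^{-1/2}\Pi g(v_\tau)$ from $w_\tau$. As $\tau\to0$, the state tends to
\[
\big(v,\ w\mp\Pi(gg')(v)\pm\overline{g(v)}\,\Pi g'(v)\big).
\]
The last term can be removed, since $g'$ is available. As $g$ may be rescaled, $(g^2)'$ is available. By polarization, so is the derivative of any product of two polynomials of degree at most $n$. These derivatives and the constants span all polynomials of degree at most $2n$. By induction, every trigonometric polynomial is available.

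If $e^{iv}$ is injective on $[0,l/2]$, the Stone--Weierstrass theorem now gives $(v,w)\leadsto(v,\hat w)$ for every $\hat w$. This applies to both profiles, $v$ and $v'$. It remains to join them by a free wave. Take $\tau=\sqrt2\,l$, for which $|\sin k_n\tau|\ge c/n$, and set
\[
\hat w_n=k_n\,(v_n'-v_n\cos k_n\tau)/\sin k_n\tau .
\]
This defines $\hat w\in L^2$, because $v,v'\in H^2$. In time $\tau$, the free flow takes $(v,\hat w)$ to a state with profile $v'$. A last change of velocity leads to $z'$.
\end{proof}

The amplitude $\delta$ in Proposition~\ref{prop:esc} depends on $\alpha$, so continuity in $\alpha$ cannot be used directly. The ripple is first driven to a set of states that does not depend on $\alpha$.

\begin{lemma}
\label{lem:steer}
Let $U=\{1\}$. There is $0<\varrho\le1$, depending only on $l$, with the following property. Given a single-humped $z'$ and $\varepsilon>0$, for all small $\alpha>0$, Eq.~\eqref{eq:ctrl} can be steered to within $\varepsilon$ of $z'$ from every $z\ne0$ with $|z|_3<\infty$ and $|z^S|\le\varrho|z^U|$.
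\end{lemma}

\begin{proof}
Fix $k^2<a_0<\min(1,4k^2)$. For the constant control $\zeta=-a_0$, the energy
\[
\mathcal E=\tfrac12|z|^2-a_0\,\overline{1-\cos v}
\]
satisfies $\dot{\mathcal E}=-\alpha\,\overline{w^2}$. First run the free damped flow until a late time at which $w_1=0$. This makes $|z|$ as small as desired and changes $|z^S|/|z^U|$ by at most an absolute factor. For small $\varrho$, one then has
\[
\mathcal E\le-\tfrac12(a_0/k^2-1)|z^U|^2+\tfrac12|z^S|^2+C|z|^4<0 .
\]
Next apply $\zeta=-a_0$. The orbit is precompact, by the argument for Eq.~\eqref{eq:apriori}. By LaSalle's principle it approaches the set $\mathcal K$ of nonzero equilibria $(v,0)$, which solve
\[
v_{xx}+a_0\sin v=c_v,\qquad c_v=a_0\overline{\sin v}.
\]
This set does not depend on $\alpha$. It is compact, because equilibria are bounded in $H^3$ and the zero equilibrium is isolated ($a_0\neq k_n^2$ for all $n$).

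Every element of $\mathcal K$ is single-humped. It is a nonconstant even periodic orbit of a one-dimensional oscillator, with minimal period $l/n$ for some $n$, and it is strictly monotone on $[0,l/(2n)]$. If $n\ge2$, then
\[
\overline{v_x^2}=a_0\,\overline{v\sin v}\le a_0\,\overline{v^2}\le\frac{a_0}{4k^2}\,\overline{v_x^2},
\]
which is impossible. Hence $n=1$.

To bound the range, consider the potential $F(v)=-a_0\cos v-c_vv$. It takes equal values at the turning points $v_-<v_+$ and is strictly smaller between them. If $v_+-v_->2\pi$, evaluation at $v_-+2\pi$ and $v_+-2\pi$ gives both $c_v>0$ and $c_v<0$. If $v_+-v_-=2\pi$, then $F'(v_-)=F'(v_+)$, whereas $F'(v_-)<0<F'(v_+)$. So $v_+-v_-<2\pi$.

By Lemma~\ref{lem:ctrl}, each point of $\mathcal K$ is steered to within $\varepsilon/2$ of $z'$ when $\alpha=0$. The same control works, with error below $\varepsilon$, for nearby points and small $\alpha$. A finite cover of $\mathcal K$ completes the proof.
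\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Part (a) follows from Proposition~\ref{prop:lin}(i) with $j=1$, Proposition~\ref{prop:lin}(ii), and Proposition~\ref{prop:decay}. Part (c) follows from Propositions~\ref{prop:lin}(iii) and~\ref{prop:surv}.

In case (b), Proposition~\ref{prop:lin} gives $\lambda_1>0$ and $\lambda_n\le-\alpha/4$ for $n\ge2$. Hence the set $G$ of Proposition~\ref{prop:esc} is recurrent, with $U=\{1\}$ and $\varrho$ from Lemma~\ref{lem:steer}. Approximate the target by a single-humped state $(X',z')$, as in Sec.~\ref{sec2}, changing its phase slightly if $\sin\vartheta=0$.

By Lemma~\ref{lem:steer}, every point of $G$ can be steered close to $z'$. Since $G$ is compact, finitely many controls suffice. By Lemma~\ref{lem:supp} with $X_1=X'$, each visit to $G$ is followed by a visit to the $\varepsilon$-neighborhood of the target with probability bounded below. That neighborhood is therefore recurrent.

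Finally, apply this also to the breather of frequency $\omega$ at its largest amplitude, with a small tolerance, decreasing $\alpha_0$ if necessary. Then $A(t)\ge3A_b/4$ at arbitrarily late times. By Eq.~\eqref{eq:apriori}, $A$ is uniformly Lipschitz in $t$. Hence $\tau_{\rm res}=\infty$.
\end{proof}

\section{Conclusions}
\label{sec4}

A spatially uniform white noise, with no coherent drive, can prevent a weakly damped SG breather from ever disappearing for good. As the intensity grows, the mean residence time is finite, then infinite, and finite again for strong noise. The first transition occurs at $(1+o(1))\,8\pi^2\alpha/[l^2\ln(1/\alpha)]$ as $\alpha\to0$. Compared with Ref.~\cite{DS}, the nonmonotonic behavior is proved, the enhancement is infinite, and its onset is given in closed form.

The result has definite limits. It concerns the residence time~\eqref{eq:res}, and gives no estimate of the first-passage time computed in Ref.~\cite{DS}. The field is almost flat at some times between revivals, and the waiting times are not bounded here. The constant $\alpha_0$ is not explicit, so Eq.~\eqref{eq:gc} is not claimed to be accurate at the simulated values $l=50$, $\alpha=0.02$. Propositions~\ref{prop:decay}--\ref{prop:esc} do hold at those values, where they reduce the question of decay to the exponents of the ordinary differential equation~\eqref{eq:hill}. The bounds $\alpha^{1/2}$ and $\alpha^{-4}$ are not optimized. A thermal background is not covered, since it destroys the invariance of the flat states.

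Two questions are left open. Above $4\Gamma_c$, part (c) excludes exponential decay, but the proof does not rule out that the surviving pattern has several humps. It also remains to decide whether the revivals occupy a positive fraction of the time, which would matter for detection experiments.

\end{document}
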